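\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A Bahri--Coron theorem for a competitive system]{A Bahri--Coron theorem without nondegeneracy for a critical competitive system with sublinear coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical competitive system of two equations in a smooth bounded domain of $\R^N$, $N\ge5$, whose $\Z_2$-homology has top degree $n\ge1$. For every negative coupling we obtain infinitely many nonnegative, non-synchronized solutions with dead cores, unless the scalar equation has a noncompact connected family of positive solutions of dimension at least $n+1$. No symmetry, small hole or nondegeneracy is assumed. For $-\sqrt{\mu_1\mu_2}<\beta<0$ we obtain infinitely many fully nontrivial solutions in every such domain. The main tool is an energy quantization estimate, with a positive remainder, which is uniform in the number of bubbles and up to the boundary.
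\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

At the critical exponent, the solvability of a Dirichlet problem depends on the shape of the domain. We ask whether topology alone produces solutions of the competitive system
\begin{equation}\label{eq1.1}
\begin{cases}
-\Delta u_1=\mu_1|u_1|^{2^*-2}u_1+\beta|u_1|^{\frac{2^*}2-2}u_1|u_2|^{\frac{2^*}2}&\text{in }\Omega,\\
-\Delta u_2=\mu_2|u_2|^{2^*-2}u_2+\beta|u_2|^{\frac{2^*}2-2}u_2|u_1|^{\frac{2^*}2}&\text{in }\Omega,\\
u_1=u_2=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is a smooth bounded domain, $N\ge5$, $2^*=2N/(N-2)$, $\mu_1,\mu_2>0$ and $\beta<0$. A solution is \emph{fully nontrivial} if neither component is zero, and \emph{synchronized} if its components are proportional.

The scalar problem
\begin{equation}\label{eq1.2}
-\Delta u=u^{2^*-1},\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
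\end{equation}
was solved by Coron \cite{Co} in domains with a small hole, and by Bahri and Coron \cite{BC} whenever $H_n(\Omega;\Z_2)\ne0$ for some $n\ge1$. A solution of \eqref{eq1.2} yields a synchronized solution of \eqref{eq1.1} only if $\beta>-\sqrt{\mu_1\mu_2}$. Pistoia, Soave and Tavares \cite[Section 1]{PST} conjectured that the Bahri--Coron condition gives a non-synchronized positive solution, and indeed infinitely many, for every $\beta<0$.

The results known to us in this direction use symmetry or shrinking holes. Clapp and Faya \cite{CF} treated symmetric domains. Domains with shrinking holes were considered by Pistoia and Soave \cite{PS} for $N=3,4$, and in \cite{PST} for $N=4$. For $N\ge5$ the coupling is sublinear, and a component can vanish on an open set, called a dead core \cite{TVY,GZ}. In this range Gao, Guo and Zhang \cite{GGZ} recently constructed a solution in a domain with two shrinking spherical holes, with one component concentrating at each hole.

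In a general domain there is no small parameter. Nor can the argument of \cite{BC} be repeated for \eqref{eq1.1}, because the system in $\R^N$ has many nonnegative solutions (see \cite{CMP} and its references), and the levels at which compactness fails are unknown.

To state the result, let $S$ be the Sobolev constant and put
\[
I(u)=\frac12\int_\Omega|\nabla u|^2-\frac1{2^*}\int_\Omega u_+^{2^*},\qquad E=\frac1NS^{N/2}.
\]
Let $\Sigma\subset H_0^1(\Omega)$ be the set of solutions of \eqref{eq1.2}. Locally it is a finite-dimensional real-analytic set (Lemma~\ref{lem3.1}). Throughout, $n$ is the largest integer with $H_n(\Omega;\Z_2)\ne0$, and we assume $n\ge1$. Thus $n\le N-1$, with equality if $\Omega$ has a hole of any size and shape.

\begin{Def}\label{def1.1}
The domain $\Omega$ is \emph{exceptional} if, for some integer $j$, the set $\Sigma_j=\{u\in\Sigma:I(u)=jE\}$ has a connected component which is noncompact and has dimension at least $n+1$.
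\end{Def}

\begin{Thm}\label{thm1.2}
Let $N\ge5$, and let $\Omega$ be a smooth bounded domain with $n\ge1$ which is not exceptional. For all $\mu_1,\mu_2>0$ and $\beta<0$, problem \eqref{eq1.1} has infinitely many nonnegative, fully nontrivial, non-synchronized solutions $(u_{1,k},u_{2,k})$. There is a compact set $\cK\subset\Sigma$ such that
\[
\dist_{H_0^1}\big(\mu_1^{\frac1{2^*-2}}u_{1,k},\cK\big)\to0,\qquad u_{2,k}\to0\ \text{ in }L^1_{\rm loc}(\Omega).
\]
Moreover, $u_{1,k}$ vanishes identically in a ball in which $u_{2,k}>0$.
\end{Thm}

The hypothesis allows degenerate solutions of \eqref{eq1.2}, compact families of solutions of any dimension, and blowing-up families with up to $n$ parameters. It holds, for example, if the kernel of the linearization of \eqref{eq1.2} has dimension at most $n$ at every solution. In two cases it can be dropped.

\begin{Cor}\label{cor1.3}
Let $N\ge5$.
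\begin{enumerate}
\item[(i)] If $-\sqrt{\mu_1\mu_2}<\beta<0$, then \eqref{eq1.1} has infinitely many nonnegative, fully nontrivial solutions in every smooth bounded domain with $n\ge1$.
\item[(ii)] There is $R_N$, depending only on $N$, such that the conclusion of Theorem~\ref{thm1.2} holds in every smooth bounded domain with $0\notin\overline\Omega$ and $\Omega\supset\{1<|x|<R_N\}$.
\end{enumerate}
\end{Cor}

Part (ii) covers the domains of \cite{GGZ}. One fixed hole is enough, and its size does not depend on $\mu_1,\mu_2,\beta$.

Theorem~\ref{thm1.2} does not settle the conjecture of \cite{PST} in full. We know of no exceptional domain, but we cannot prove that there is none. We do not treat $N=3,4$ or more than two components. Also, because of the dead cores, positivity has to be understood as nonnegativity.

The proof has four steps. First, a refinement of the Bahri--Coron argument gives a level $c_*\notin\Z E$ at which a compact set $\cK\subset\Sigma$ carries homology. Second, we show that a weakly small solution $v$ of the second equation has energy $jE+F$, where $j$ is an integer and $F$ is positive and comparable to a weighted integral of $v^{2^*/2}$. This estimate is uniform in $j$. Third, the \L ojasiewicz inequality shows that the first component cannot cancel $F$, however degenerate $\cK$ may be. Fourth, we place $k$ bubbles of the second component on a nontrivial cycle. This gives a min--max level slightly above the level at which these bubbles collapse. The second and third steps keep the deformation near $\cK$, so entire solutions of the system never appear.

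The barycenter spaces and the cap product in Section~\ref{sec4} come from \cite{BC}. The use of the number of bubbles as a large parameter goes back to Wei and Yan \cite{WY}; see also \cite{DMPP}. The balance between an attraction of order $\delta^{N-2}$ and a repulsion of order $\delta^{N/2}|\log\delta|$ appears in the symmetric construction in $\R^N$ of Ceresa Dussel, Medina and Pistoia \cite{CMP}, where $\beta\to0^-$. Section~\ref{sec5} builds on Schoen's blow-up analysis, as presented in \cite{LZ}.

Section~\ref{sec2} normalizes the problem and Section~\ref{sec3} collects the tools. The four steps occupy Sections~\ref{sec4}--\ref{sec7}. The test functions are estimated in the appendix.

\section{The normalized problem}\label{sec2}

Put
\[
p=\frac N{N-2}\in(1,2),\qquad q=2^*-1=2p-1,\qquad \nu=\frac{N-2}2 .
\]
We write $H=H_0^1(\Omega)$, $\|u\|=\|\nabla u\|_{L^2}$ and $|u|_s=\|u\|_{L^s}$. Let $d(x)=\dist(x,\partial\Omega)$, and let $\varphi\asymp d$ be the first Dirichlet eigenfunction, with $\max\varphi=1$.

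Set $\lambda_i=\mu_i^{-1/(2^*-2)}$, $u_1=\lambda_1u$ and $u_2=\lambda_2v$. Nonnegative solutions of \eqref{eq1.1} correspond to critical points of the $C^1$ functional
\[
J(u,v)=aI(u)+I(v)+\frac bp\int_\Omega|u|^p|v|^p,\qquad a=\frac{\lambda_1^2}{\lambda_2^2},\quad b=|\beta|\lambda_1^p\lambda_2^{p-2}.
\]
We measure the second component by
\[
W(v)=\frac1p\int_\Omega\varphi^p|v|^p .
\]
Testing with negative parts shows that the critical points of $J+\lambda W$, $\lambda\ge0$, are nonnegative. They solve
\begin{equation}\label{eq2.1}
-\Delta u+\frac ba\,u^{p-1}v^p=u^q,\qquad -\Delta v+(bu^p+\lambda\varphi^p)v^{p-1}=v^q .
\end{equation}

Let $X_c=\{u\in H:I(u)<c\}$. Homology is singular, with coefficients in $\Z_2$. A number $c_*>0$ is an \emph{essential level} if $c_*\notin\Z E$ and there are $c^*>c_*$ and a nonzero class $\alpha\in H_*(X_{c^*},X_{c_*})$ which has a representative in $X_{c_*+\gamma}$ for every $\gamma>0$.

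\begin{Thm}\label{thm2.1}
Let $N\ge5$ and $n\ge1$, let $c_*$ be an essential level, and put $\cK=\{u\in\Sigma:I(u)=c_*\}$. For all $a,b>0$ and all large $k$, the functional $J$ has a critical point $(u_k,v_k)$ with
\[
0<W(v_k)\le Ck^{1-N/n},\qquad \dist(u_k,\cK)\to0 .
\]
The set $\cK$ is compact, and $u_k$ vanishes in a ball in which $v_k>0$.
\end{Thm}

\section{Preliminaries}\label{sec3}

\subsection{Notation and known results}

The bubbles are
\[
U_{\delta,x}(y)=\alpha_N\Big(\frac{\delta}{\delta^2+|y-x|^2}\Big)^\nu,\qquad \alpha_N=(N(N-2))^{\nu/2},\qquad U=U_{1,0}.
\]
They satisfy $\int U^{2^*}=NE$. We write $[x]$ for the Dirac mass at $x$, and use the following facts.

\smallskip\noindent
(K1) A nonnegative classical solution of $-\Delta w=w^q$ in $\R^N$ is zero or a bubble \cite{CGS}. In a half-space, with zero boundary values, it is zero \cite{GS}. The bubbles form a nondegenerate critical manifold in $D^{1,2}(\R^N)$ \cite{BE}. Hence $|I(z)-E|\le C\|I'(z)\|^2$ for $z$ near $U$, where $I$ is taken on $\R^N$.

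\smallskip\noindent
(K2) If $I(w_m)$ is bounded and $I'(w_m)\to0$, then along a subsequence $w_m\rightharpoonup w\in\Sigma\cup\{0\}$ and, for some $j\ge0$ and $x_i\in\overline\Omega$,
\[
I(w_m)\to I(w)+jE,\qquad (w_m)_+^{2^*}dx\rightharpoonup w^{2^*}dx+NE\sum_{i=1}^j[x_i].
\]
The convergence is strong if $j=0$ \cite{St}.

\smallskip\noindent
(K3) Let $0\le\epsilon_m\to0$, and let $w_m$ be positive solutions of $-\Delta w=w^{q-\epsilon_m}$ which are bounded in $H$. Then a subsequence converges strongly, or converges weakly to zero. This is Schoen's alternative; see \cite[Section 1]{BLR}.

\smallskip\noindent
(K4) Suppose $\|I'\|\ge\kappa>0$ on $\{|I-c|\le\kappa\}\setminus A$, and let $s>0$. For small $\gamma$, a pseudo-gradient flow takes $X_{c+\gamma}$ into the union of $X_c$ and the $s$-neighbourhood of $A$. It does not increase $I$ and moves points by at most $s$.

\subsection{Reduction near scalar solutions}

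For a compact set $\cK\subset\Sigma$ let $\cN_r=\{u\in H:\dist(u,\cK)\le r\}$. The next lemma is the reduction of \L ojasiewicz and Simon \cite{Si}.

\begin{Lem}\label{lem3.1}
Let $I=c_*$ on $\cK$. There are $r_0,\theta,C>0$, a space $Y$ spanned by finitely many Dirichlet eigenfunctions, and a continuous map $\cR:\cN_{r_0}\to H$ with the following properties.
\begin{enumerate}
\item[(a)] $u-\cR u\in Y^\perp$, $\|u-\cR u\|\le C\dist(u,\cK)$, and $I'(\cR u)$ vanishes on $Y^\perp$. On the segment from $u$ to $\cR u$ one has $I''\ge\frac12$ on $Y^\perp$. Thus $I$ does not increase along it, and $I(u)\ge I(\cR u)+\frac14\|u-\cR u\|^2$.
\item[(b)] $C^{-1}\varphi\le\cR u\le C\varphi$.
\item[(c)] $|I(\cR u)-c_*|\le C\|I'(\cR u)\|^{1+\theta}$.
\end{enumerate}
Moreover, $\Sigma$ is locally homeomorphic to a real-analytic set, and $I$ is locally constant on $\Sigma$.
\end{Lem}

\begin{proof}
The set $\cK$ is bounded in $L^\infty$. So if $Y$ contains enough eigenfunctions, then $I''\ge\frac12$ on $Y^\perp$ in a neighbourhood of $\cK$. Since $\|I'(u)\|\le C\dist(u,\cK)$, the restriction of $I$ to $u+Y^\perp$ has a unique critical point $\cR u$ near $u$. This gives (a).

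Fix $z\in\cK$, and let $P$ be the projection onto $Y$. Since $z\ge c\varphi$, the expansion of $z^q(1+(w-z)/z)^q$ shows that $w\mapsto(-\Delta)^{-1}w^q$ is analytic near $z$ in $C_0^1(\overline\Omega)$. By the implicit function theorem, the equations
\[
Pw=\xi,\qquad (1-P)\big(w-(-\Delta)^{-1}w^q\big)=0
\]
have an analytic solution $w(\xi)\in C^1_0(\overline\Omega)$ near $z$. By uniqueness $\cR u=w(Pu)$ near $z$, which gives (b). The function $g(\xi)=I(w(\xi))$ is analytic and $|\nabla g(\xi)|=\|I'(w(\xi))\|$. Its critical points parametrize $\Sigma$ near $z$, and (c) is the \L ojasiewicz inequality for $g$. Cover $\cK$ by finitely many such neighbourhoods. The last assertion is the case $\cK=\{z\}$.
\end{proof}

\subsection{Test functions}

The two lemmas of this subsection are proved in Appendix~\ref{secA}.

\begin{Lem}\label{lem3.2}
There are a closed connected $n$-manifold $M$ and smooth maps $\sigma:M\to\Omega$ and $\Phi:\overline\Omega\to S^n$ such that $\Phi\circ\sigma$ has degree one modulo $2$.
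\end{Lem}

For a large integer $k$ and a constant $L$, put
\[
\ell=Lk^{-1/n},\qquad \varepsilon_k=k\ell^N=L^Nk^{1-N/n}\to0 .
\]
For $0<\tau\le\ell^N$ define $\delta$ by $\tau=(\delta/\ell)^{N-2}$. Let $Z$ be the positive part of $U_{\delta,0}$ minus its value on $|y|=\ell$. Given $t_i\ge0$ and $x_i\in M$, $1\le i\le j$, set
\[
Z_i=Z(\cdot-\sigma(x_i)),\qquad f=\max_{1\le i\le j}t_iZ_i\in H .
\]
Let $A_1,\dots,A_j$ be a measurable partition of $\R^N$ with $f=t_iZ_i$ on $A_i$. The function $h(t)=t^2/2-t^{2^*}/2^*$ attains its maximum $1/N$ on $[0,\infty)$ only at $t=1$.

\begin{Lem}\label{lem3.3}
There are $L,c,C>0$ such that, for all large $k$ and $0<\tau\le\ell^N$,
\begin{equation}\label{eq3.1}
I(f)\le\sum_{i=1}^jh(t_i)\int_{A_i}Z_i^{2^*}+C\tau\sum_{i=1}^jt_i^2 .
\end{equation}
If $j=k$ and all $t_i\in[\frac12,2]$, then
\begin{equation}\label{eq3.2}
I(f)\le kE-k\tau,\qquad \int f^p\le Ck\ell^{N/2}\tau^{p/2}|\log\tau|=o(\varepsilon_k).
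\end{equation}
If in addition some $t_i\in\{\frac12,2\}$, then $I(f)\le kE-c$.
\end{Lem}

\section{The scalar problem}\label{sec4}

\subsection{Existence of an essential level}

\begin{Prop}\label{prop4.1}
If $\Omega$ is not exceptional, then there is an essential level.
\end{Prop}

\begin{proof}
Suppose there is none. Then
\begin{equation}\label{eq4.1}
H_*(X_{(j+1)E},X_{jE+\gamma})=0\qquad(j\ge0,\ 0<\gamma<E).
\end{equation}
Indeed, for a nonzero class, the infimum of the levels $c\ge jE+\gamma$ such that it has a representative in $X_c$ would be essential.

\emph{Step 1: a cohomology class near the almost critical points.}
Give the measures on $\overline\Omega$ the dual Lipschitz norm, and let $\iota(u)=(u,(NE)^{-1}u_+^{2^*}dx)$, with the $L^2$ norm on the first entry. Put
\[
\Delta_j=\{(0,[x_1]+\dots+[x_j]):x_i\in\overline\Omega\},\qquad \overline\Sigma_j=\Delta_j\cup\iota(\Sigma_j).
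\]
By (K2) and (K3), $\overline\Sigma_j$ is compact and $\iota$ is an embedding on $\Sigma_j$.

Let $G$ be the free $\Z_2$-module on $S^n$ modulo a base point. It is a topological group and a CW complex of type $K(\Z_2,n)$ \cite{DT}. Define $g_j=\sum_i\Phi(x_i)$ on $\Delta_j$. We extend $g_j$ to a map $\overline\Sigma_j\to G$.

Since $\Sigma_j$ is locally connected, its compact components are open and closed in $\overline\Sigma_j$. Hence the component $Q$ of $\Delta_j$ in $\overline\Sigma_j$ consists of $\Delta_j$ and noncompact components of $\Sigma_j$. By hypothesis $\dim(Q\setminus\Delta_j)\le n$. So $\check H^{n+1}(Q,\Delta_j;\Z_2)=0$, and $g_j$ extends to $Q$. It then extends to a neighbourhood of $Q$, which we may take open and closed in $\overline\Sigma_j$. Put $g_j=0$ elsewhere.

On the compact set $T_j=\bigcup_{i\le j}(\overline\Sigma_i+\Delta_{j-i})$, the rule $z+z'\mapsto g_i(z)+g_{j-i}(z')$ is well defined and continuous. Extend it to the open $\rho$-neighbourhood of $T_j$ for some $\rho>0$. Let $\mathcal V_j\supset\mathcal V_j'$ be the preimages under $\iota$ of the $\rho$- and $\rho/2$-neighbourhoods. Let $\omega\in H^n(\mathcal V_j)$ be the pull-back of the fundamental class of $G$.

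For small $s$, the $s$-neighbourhood of $\mathcal V_j'$ lies in $\mathcal V_j$. By (K2), we can apply (K4) at the level $jE$ with $A=\mathcal V_j'$. Thus, for small $\gamma$,
\begin{equation}\label{eq4.2}
X_{jE+\gamma}\text{ deforms into }X_{jE}\cup\mathcal V_j,\text{ and points of }\mathcal V_j'\text{ stay in }\mathcal V_j .
\end{equation}

\emph{Step 2: the cycles.}
Fix one large $k$ in Lemma~\ref{lem3.3}, and fix $\gamma$ so that \eqref{eq4.2} holds for $j\le k$. Choose $T$ so large that $I(f)<0$ whenever $j\le k$ and $\max t_i=T$. Let $B_j$ be the $j$-th symmetric product of the cone $([0,T]\times M)/(\{0\}\times M)$. It is a polyhedron of dimension $j(n+1)$. Its singular set has codimension at least $n+1\ge2$, so it has a fundamental class $[B_j]$ relative to $\{\max t_i=T\}$. We have $B_{j-1}\subset B_j$, and $f:B_j\to H$ is continuous.

Take $\tau$ small. By Lemma~\ref{lem3.3},
\[
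f(B_j)\subset X_{jE+\gamma}\quad(j\le k),\qquad f(B_k)\subset X_{kE}.
\]
If $I(f)$ is close to $jE$, then \eqref{eq3.1} forces each $t_i$ to be close to $1$ and each $\int_{A_i}Z_i^{2^*}$ to be close to $NE$. So, on a neighbourhood of $\{I\circ f\ge jE\}$ in $B_j$, the point $\iota(f)$ is within $\rho/2$ of $(0,\sum[\sigma(x_i)])$. There $f\in\mathcal V_j'$, and $f^*\omega$ is induced by $\sum\Phi\sigma(x_i)$.

\emph{Step 3: descending induction.}
Consider the statement
\[
(P_j)\qquad f_*[B_j]=0\ \text{ in }H_*(X_{jE+\gamma},X_{jE}).
\]
It holds for $j=k$. Assume $(P_j)$, and let $\mathcal V=\mathcal V_j\cap X_{jE+\gamma}$. By \eqref{eq4.2}, $f_*[B_j]$ already vanishes in
\[
H_*(X_{jE}\cup\mathcal V,X_{jE})\cong H_*(\mathcal V,\mathcal V\cap X_{jE}).
\]
Therefore $f_*(f^*\omega\cap[B_j])=\omega\cap f_*[B_j]=0$.

Let $y_0$ be a regular value of $\Phi\sigma$ other than the base point. The class $f^*\omega$ is dual to the set of configurations with $\Phi\sigma(x_i)=y_0$ for some $i$. Hence $f^*\omega\cap[B_j]$ is represented by the chain
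\[
\Xi=\sum_{x\in(\Phi\sigma)^{-1}(y_0)}\big([0,T]\times\{x\}\big)\times B_{j-1}.
\]
The sum has an odd number of terms, so $\partial\Xi=[B_{j-1}]$ modulo $\{\max t_i=T\}$. Since $f(\Xi)$ is a boundary modulo $X_{jE}$, we conclude that
\begin{equation}\label{eq4.3}
f_*[B_{j-1}]=0\ \text{ in }H_*(X_{jE},X_0).
\end{equation}
For $j\ge2$, this and \eqref{eq4.1} give $(P_{j-1})$. For $j=1$, \eqref{eq4.3} says that a path in $X_E$ joins $0$ to $X_0$. This contradicts the Sobolev inequality.
\end{proof}

\subsection{Localization}

From now on $c_*$ is an essential level, with associated $c^*$ and $\alpha$, and $\cK=\{u\in\Sigma:I(u)=c_*\}$.

\begin{Prop}\label{prop4.2}
The set $\cK$ is compact and nonempty. For each small $r>0$ there is $\gamma_r>0$ such that, for every $\gamma>0$, the class $\alpha$ is represented by a chain $z$ in
\[
\cN_r\cap X_{c_*+\gamma}\cap\{0\le u\le C\varphi\},\qquad\text{with }\partial z\text{ in }X_{c_*-\gamma_r}.
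\]
\end{Prop}

\begin{proof}
Let $\cK'$ be the set of $u\in\Sigma$ with $I(u)=c_*-jE$ for some $j\ge1$. Since $c_*\notin\Z E$, (K2) and (K3) show that $\cK$ and $\cK'$ are compact. Since $I$ is locally constant on $\Sigma$, they also give $s>0$ such that the $L^2$-neighbourhood $\mathcal U_{3s}$ of $\cK'$ contains no other critical point with $I\le c_*+E$.

By (K2) and (K4), for arbitrarily small $r$ and $\gamma$ the class $\alpha$ has a representative in $X_{c_*+\gamma}\cap(X_{c_*}\cup\cN_r\cup\mathcal U_s)$. After subdivision it is a sum $z+z'$ of relative cycles, with $z$ in $\cN_r$ and $z'$ in $\mathcal U_s$.

We show that $z'$ is trivial. Let $I_\epsilon$ be the functional with exponent $2^*-\epsilon$. It satisfies the Palais--Smale condition, $I\le I_\epsilon+C\epsilon$, and $I_\epsilon\to I$ uniformly on compact sets. Consider the strip $|I_\epsilon-c_*|\le E/2$ for small $\epsilon$. By (K3), it contains no critical point in $\mathcal U_{2s}$, since such points would converge strongly to $\cK'$. In the strip, $\|I_\epsilon'\|$ is bounded below on $\mathcal U_{2s}\setminus\mathcal U_s$ uniformly in $\epsilon$. Otherwise a weak limit would be a critical point of $I$ in $\mathcal U_{3s}\setminus\cK'$ with $I\le c_*+E$.

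Choose $\gamma'\in(0,\gamma)$ with $\partial z'\subset X_{c_*-2\gamma'}$. If $\gamma$ is small, and then $\epsilon$ is small, the descending flow of $I_\epsilon$ takes $z'$ into $\{I_\epsilon\le c_*-\gamma'\}\subset X_{c_*}$ without crossing $\mathcal U_{2s}\setminus\mathcal U_s$. So $z$ represents $\alpha$, and in particular $\cK\ne\emptyset$.

Near $\cK$, the functional $I$ satisfies the Palais--Smale condition and has no other critical point. Its flow therefore takes $\partial z$ into $X_{c_*-\gamma_r}$ within $\cN_{2r}$, where $\gamma_r$ depends only on $r$. Add this track to $z$, apply $\cR$, and rename $r$.
\end{proof}

\section{The second equation}\label{sec5}

In this section $v\in H$, $v\ge0$, solves
\begin{equation}\label{eq5.1}
-\Delta v+Vv^{p-1}=v^q,
\end{equation}
where $V$ is measurable and, for some $A\ge1$,
\begin{equation}\label{eq5.2}
0\le V\le A\varphi^p\ \text{ in }\Omega,\qquad V\ge A^{-1}\varphi^p\ \text{ on }\{v\le A^{-1}\varphi\}.
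\end{equation}
No bound on $\|v\|$ is assumed.

\begin{Prop}\label{prop5.1}
There are $\eta_1,c_1,C_1>0$, depending only on $\Omega$ and $A$, such that if $W(v)\le\eta_1$, then for some integer $j\ge0$
\[
c_1W(v)\le I(v)+\frac1p\int_\Omega Vv^p-jE\le C_1W(v).
\]
\end{Prop}

It suffices to consider a sequence of solutions with $W(v)\to0$. We omit the index and pass to subsequences freely. Each $v$ lies in $C^{1}(\overline\Omega)$ and is extended by zero, and $v\to0$ in measure.

If $v(x)>0$, define $\delta_x$ by $v(x)=\alpha_N\delta_x^{-\nu}$ and put $U_x=U_{\delta_x,x}$. We write $U_x(\rho)$ for its value at distance $\rho$ from $x$, and $d_x=d(x)$. Call $x$ a \emph{peak} if $v(x)\ge1$ and $v\le v(x)$ in $B(x,\delta_x)$. Gradient estimates give, at every peak,
\begin{equation}\label{eq5.3}
v\ge\tfrac12v(x)\ \text{ in }B(x,c\delta_x)\subset\Omega .
\end{equation}
Hence $\delta_x\to0$ uniformly over the peaks.

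\subsection{Pointwise estimates}

\begin{Lem}\label{lem5.2}
Let $0<\rho_0\le\rho$, $B(z,2\rho)\subset\Omega$, and $v\ge m(\rho/\rho_0)^{N-2}$ in $B(z,\rho_0)$. For each $K\ge1$ there is $c_K>0$ such that, if $\rho+\rho^2m^{p-2}\le c_K$, then
\[
v\ge c_Km\min\{1,d/\rho\}\quad\text{in }\Omega\cap B(z,K\rho).
\]
\end{Lem}

\begin{proof}
Take $z=0$. Since $(N-2)(p-1)=2$, the function
\[
w=m\big((\rho/|y|)^{N-2}-2^{2-N}\big)-A\rho^2m^{p-1}\log(2\rho/|y|)
\]
satisfies $\Delta w\ge Aw_+^{p-1}$ for $\rho_0<|y|<2\rho$. Comparison gives $v\ge w$ there, so $v\ge m/2$ in $B_\rho$.

On $\Omega\cap B_{2K\rho}\setminus B_\rho$, let $w_1$ be harmonic, equal to $1/2$ on $\partial B_\rho$ and to $0$ on the rest of the boundary. Let $-\Delta w_2=1$ with zero boundary values. Comparison gives $v\ge mw_1-Am^{p-1}w_2$. In $B_{K\rho}$, Hopf's lemma gives $w_1\ge c\min\{1,d/\rho\}$, while $w_2\le C\rho^2\min\{1,d/\rho\}$.
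\end{proof}

\begin{Lem}\label{lem5.3}
There is $C_0$ such that, if $v(y)\ge C_0$, then some peak $z$ satisfies $v(z)\ge v(y)$ and $|z-y|\le C_0\delta_y$.
\end{Lem}

\begin{proof}
Suppose this fails with $C_0=m^2\to\infty$. The doubling argument of \cite{PQS} gives $z'$ with $v(z')\ge v(y)$, $|z'-y|\le Cm\delta_y$ and $v\le2v(z')$ in $B(z',m\delta_{z'})$. After rescaling at $z'$ by $\delta_{z'}$, the absorption term disappears, and by (K1) the limit is a bubble. A maximum point of $v$ near its centre is the required peak, a contradiction.
\end{proof}

For a peak $x$, let $r_x$ be the largest $r\le d_x/2$ such that $v\le2U_x$ in $B(x,r)$. Then $r_x\ge c\delta_x$, so
\[
m_x:=U_x(r_x)\asymp\delta_x^\nu r_x^{2-N}.
\]
The next lemma says that each peak keeps the shape of a bubble until it is much smaller than $\varphi$.

\begin{Lem}\label{lem5.4}
Eventually, every peak satisfies $m_x\le d_x\delta_x^{1/10}$.
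\end{Lem}

\begin{proof}
Put $\Theta_x=m_x/(d_x\delta_x^{1/10})$. If the claim fails, choose a peak $x$ with $\Theta_x\ge\max\{1,\frac12\sup\Theta\}$, and write $\delta,r,m$ for $\delta_x,r_x,m_x$. Since $d_x\ge2r$, we have $r^{N-1}\le C\delta^{\nu-1/10}$. Thus
\begin{equation}\label{eq5.4}
r\le C\delta^{1/3},\qquad r^2m^{p-2}\le r^p\delta^{-1/10}\to0,\qquad rd_x/m\le r\delta^{-1/10}\to0 .
\end{equation}
Fix $K$; constants may depend on it. By \eqref{eq5.3} and Lemma~\ref{lem5.2},
\begin{equation}\label{eq5.5}
v\ge cm\min\{1,d/r\}\quad\text{in }\Omega\cap B(x,(K+1)r).
\end{equation}

\emph{Step 1: no peak $z\in B(x,Kr)$ is much higher than $x$.}
If $r_z\le r$, then \eqref{eq5.5} on $\partial B(z,r_z)$ gives $m_z/d_z\ge cm/d_x$. Since $\Theta_z\le2\Theta_x$, it follows that $\delta_z\ge c\delta$. If $r_z>r$, then \eqref{eq5.5} gives $U_z(r)\ge cm$, and again $\delta_z\ge c\delta$. As $K$ is arbitrary, Lemma~\ref{lem5.3} yields $v\le Cv(x)$ in $B(x,Kr)$.

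By (K1), $v$ rescaled at $x$ by $\delta$ converges locally to $U$, and $d_x/\delta\to\infty$. The definition of $r$ then gives $r/\delta\to\infty$.

\emph{Step 2: every peak $z\in B(x,Kr)$ has $d_z\ge cr$, $\delta_z\asymp\delta$ and $r_z\ge cr$.}
From $m_z\ge c\delta_z^\nu d_z^{2-N}$ and $\Theta_z\le2\Theta_x$ we get
\[
\delta_z^{\nu-1/10}d_z^{1-N}\le C\delta^{\nu-1/10}r^{1-N}.
\]
So $d_z\ge cr$. Next, $\delta_z\le Kr$, since otherwise $x\in B(z,\delta_z)$ and hence $\delta_z\le\delta$. Lemma~\ref{lem5.2} at $z$, with $\rho=cr$, now gives $v\ge c\delta_z^\nu r^{2-N}$ on $\partial B(x,r)$. There $v\le2m$, so $\delta_z\le C\delta$. Finally $\Theta_z\le2\Theta_x$ gives $m_z\le Cm$, that is, $r_z\ge cr$.

Since $v\le2U_z$ in $B(z,r_z)$, the distance between two such peaks is either $O(\delta)$ or at least $cr$.

\emph{Step 3: the limit.}
Put $\tilde v(y)=v(x+ry)/m$. The rescaled domains converge to $D$, which is $\R^N$ or a half-space. The rescaled peaks converge to a set $P\subset D$ which contains $0$ and is locally finite in $\overline D$.

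By Lemma~\ref{lem5.3}, $r^2v^{q-1}$ is bounded on compact subsets of $\overline D\setminus P$. On such sets $|\Delta\tilde v|\le C(\tilde v+1)$ and $-\Delta\tilde v\le C\tilde v$. Harnack's inequality for $\tilde v+1$ bounds $\tilde v$ in the interior. Near the boundary, Harnack chains bound it by a negative power of the distance, hence in $L^s$ for some $s>0$. The local maximum principle for the zero extension then gives a bound up to the boundary.

By \eqref{eq5.4} and $m^{q-1}r^2\asymp(\delta/r)^2\to0$, we have $\tilde v\to w$ in $C^1_{\rm loc}(\overline D\setminus P)$. The limit $w\ge0$ is harmonic and vanishes on $\partial D$. Near $z\in P$,
\[
w=a_z|y-z|^{2-N}+h_z,\qquad h_z\text{ harmonic}.
\]
Here $a_z>0$ by Lemma~\ref{lem5.2}, and $a_0=1$ by dominated convergence for $\int_{B(x,r)}v^q$.

Apply the Pohozaev identities for translations and dilations to $\tilde v$ in a small ball about a rescaled peak $z$. There $\tilde v\le C(\delta/r+|y-z|)^{2-N}$, with the corresponding gradient bound, and $V\le Cd_x$. So the absorption term contributes at most
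\[
Cd_xr^2m^{p-2}\int(\delta/r+|y|)^{-N-1}dy\le Cd_x\frac{r^3m^{p-2}}\delta\asymp\frac{rd_x}m\to0 .
\]
The boundary integrals therefore vanish for $w$. This means
\begin{equation}\label{eq5.6}
h_z(z)=0,\qquad\nabla h_z(z)=0\qquad(z\in P).
\end{equation}

\emph{Step 4: contradiction.}
If $D=\R^N$, then $w=c+\sum a_z|y-z|^{2-N}$ with $c\ge0$. By \eqref{eq5.6}, $P=\{0\}$ and $w=|y|^{2-N}$. But in this case $r<d_x/2$, so $\tilde v=2$ somewhere on the unit sphere. This is a contradiction.

Otherwise, change coordinates so that $D=\{y_N>0\}$, and let $\bar z$ be the reflection of $z$. Then
\[
w=cy_N+\sum_{z\in P}a_z\big(|y-z|^{2-N}-|y-\bar z|^{2-N}\big),\qquad c\ge0 .
\]
Let $z_0\in P$ be nearest to $o=-e_N$, and put $\mathcal D=(y-o)\cdot\nabla+\nu$. One computes
\[
\mathcal D|y-z|^{2-N}=\nu\,\frac{|z-o|^2-|y-o|^2}{|y-z|^N}.
\]
For $z\in P$ we have $|z-o|\ge|z_0-o|$, $|\bar z-o|<|z-o|$ and $|z_0-\bar z|>|z_0-z|$. So each term with $z\ne z_0$ contributes positively to $\mathcal Dh_{z_0}(z_0)$. The same is true of $-|y-\bar z_0|^{2-N}$, and $\mathcal Dy_N>0$. Thus $\mathcal Dh_{z_0}(z_0)>0$, contradicting \eqref{eq5.6}.
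\end{proof}

For a peak $x$ define the radii $\rho_x$ and $s_x$ by
\[
\delta_x^\nu\rho_x^{2-N}=d_x,\qquad\delta_x^\nu s_x^{2-N}=d_x\delta_x^{1/20}.
\]
By Lemma~\ref{lem5.4}, $\delta_x\ll\rho_x\ll s_x\ll r_x$ uniformly. Hence $v$ rescaled at $x$ converges locally to $U$. As in \eqref{eq5.4}, Lemma~\ref{lem5.2} applies at all radii up to $2s_x$, and gives
\begin{equation}\label{eq5.7}
cU_x\le v\le2U_x\quad\text{in }B(x,2s_x).
\end{equation}

Suppose $B(x,2s_x)$ meets $B(z,2s_z)$ and $\delta_z\le\delta_x$. Then $d_z\asymp d_x$ and $s_z\le Cs_x$, so $z\in B(x,r_x)$. From $v(x)\le v(z)\le2U_x(z)$ we get $|z-x|\le C\delta_x$ and $\delta_z\asymp\delta_x$.

Choose a maximal family of peaks $x_1,\dots,x_j$ with disjoint balls $B(x_i,2s_i)$, where we write $s_i=s_{x_i}$ and so on. By the last paragraph and Lemma~\ref{lem5.3}, every $y$ with $v(y)\ge C_0$ is within $C\delta_y$ of some $x_i$. Put $\Omega'=\Omega\setminus\bigcup B(x_i,s_i)$.

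\begin{Lem}\label{lem5.5}
One has $v\le o(1)\varphi$ in $\Omega'$.
\end{Lem}

\begin{proof}
Let $y$ maximize $v$ on $\overline{\Omega'}$, and suppose $v(y)\to\infty$. Then $\rho=\min_i|y-x_i|\le C\delta_y$. A point of $B(y,\rho/2)$ is at distance at least $s_i/2$ from each $x_i$, so $v\le v(y)$ in this ball by \eqref{eq5.7}. Gradient estimates give $v\ge v(y)/2$ in $B(y,c\rho)\subset\Omega$.

The ball about the nearest $x_i$ has a boundary point $y'\in B(y,\rho)$. By Lemma~\ref{lem5.2} and \eqref{eq5.7},
\[
cv(y)\min\{1,d(y')/\rho\}\le v(y')\le Cd(y').
\]
This contradicts $v(y)\to\infty$.

So $v1_{\Omega'}$ is bounded, and it tends to zero in measure. On the spheres $\partial B(x_i,s_i)$ we have $v\le o(1)\varphi$. The maximum principle gives
\[
v\le o(1)\varphi+(-\Delta)^{-1}(v^q1_{\Omega'})\quad\text{in }\Omega',
\]
and the last term tends to zero in $C^1_0(\overline\Omega)$.
\end{proof}

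\subsection{The energy}

\begin{Lem}\label{lem5.6}
Uniformly over the peaks, $\displaystyle\int_{B(x,s_x)}v^{2^*}=NE+O\big(d_x^p\delta_x^{N/2}\big)$.
\end{Lem}

\begin{proof}
Rescale at $x$ by $\delta_x$, keeping the names $v$ and $V$. Put $R=\rho_x/\delta_x$ and $R'=s_x/\delta_x$. Then $R^{-N}=d_x^p\delta_x^{N/2}$ and $R^{1+c}\le R'\le R^C$. In $B_{R'}$ we have $v\le2U$ and $0\le V\le CR^{-N}$. The annulus $B_{R'}\setminus B_R$ contributes $O(R^{-N})$, so it suffices to integrate over $B=B_R$.

Let $\mathcal G$ be the Newtonian kernel, $z=\mathcal G*(v^q1_B)$ and $g=v-z$. In $B_{R'}$ write $g=g_0+g_1$, where $g_0$ is harmonic and
\[
g_1=\mathcal G*(v^q1_{B_{R'}\setminus B})-\mathcal G*(Vv^{p-1}1_{B_{R'}}).
\]
The boundary values give $|g_0|\le C(R'^{2-N}+R^{-N})$. Hence, in $B$,
\begin{equation}\label{eq5.8}
|g|\le CR^{2-N},\qquad|\nabla^2g_0|\le\frac{CR^{-N}}{\log R},\qquad|\nabla g_1|\le\frac{CR^{-N}}{1+|y|}.
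\end{equation}

By the symmetry and homogeneity of $\mathcal G$, both $\int_Bv^q\nabla z$ and $\int_Bv^q(y\cdot\nabla z+\nu z)$ vanish. With $v$ in place of $z$, the same integrals reduce to boundary terms. Therefore
\[
\int_Bv^q\nabla g=O(R^{-N-1}),\qquad\int_Bv^q(y\cdot\nabla g+\nu g)=O(R^{-N}).
\]
The first identity and \eqref{eq5.8} give $\nabla g_0(0)=O(R^{-N})$. Since $\int_Bv^q|y|^2\le C\log R$, it follows that $\int_Bv^q|y||\nabla g|=O(R^{-N})$. The second identity then gives
\begin{equation}\label{eq5.9}
\int_Bv^qg=O(R^{-N}).
\end{equation}

We have $z\le CU$ and $z\to U$ in $D^{1,2}(\R^N)$. Also
\[
|\Delta z+z^q|\le CR^{2-N}U^{q-1}1_B+CU^q1_{\R^N\setminus B}.
\]
The $L^{2N/(N+2)}$ norm of the right side is $O((R^{2-N}+R^{-(N+2)/2})\log R)$. As $N\ge5$, (K1) gives $I(z)=E+O(R^{-N})$.

On the other hand $\int_BU^{q-1}g^2=O(R^{-N})$. Expanding $z=v-g$ in $B$ gives
\[
I(z)=\frac12\int_Bv^qz-\frac1{2^*}\int_{\R^N} z^{2^*}=\frac1N\int_Bv^{2^*}+\frac12\int_Bv^qg+O(R^{-N}).
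\]
Now use \eqref{eq5.9}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop5.1}]
Put $\beta_i=d_i^p\delta_i^{N/2}$. On the annulus $C\rho_i<|y-x_i|<s_i$ we have $v\le A^{-1}\varphi$. So \eqref{eq5.2} and \eqref{eq5.7} give
\[
\int_{B(x_i,s_i)}Vv^p\ge c\beta_i|\log\delta_i|,\qquad\int_{B(x_i,s_i)}\varphi^pv^p\le C\beta_i|\log\delta_i|.
\]
In $\Omega'$, Lemma~\ref{lem5.5} gives $V\ge A^{-1}\varphi^p$ and $v^{2^*}\le o(1)\varphi^pv^p$. Consequently $\int Vv^p\asymp W(v)$ and $\sum\beta_i=o(W(v))$. By Lemma~\ref{lem5.6}, $\int v^{2^*}=jNE+o(W(v))$. Testing \eqref{eq5.1} with $v$, we obtain
\[
I(v)+\frac1p\int Vv^p=\frac1N\int v^{2^*}+\Big(\frac1p-\frac12\Big)\int Vv^p .
\]
The proposition follows because $p<2$.
\end{proof}

\section{The system near the scalar solutions}\label{sec6}

In this section $r>0$ is fixed and small. In particular, $\cK$ is the set of all critical points of $I$ in $\cN_{4r}$, and $a|I-c_*|\le E/4$ there. By the Sobolev inequality, if $u_m\in\cN_{4r}$ and $u_m\rightharpoonup u$, then
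\begin{equation}\label{eq6.1}
\|u_m-u\|^2\le|u_m-u|_{2^*}^{2^*}+o(1)\quad\Longrightarrow\quad u_m\to u\text{ in }H .
\end{equation}

\subsection{Compactness}

\begin{Lem}\label{lem6.1}
If $u_m\in\cN_{4r}$, $W(v_m)\to0$ and $\partial_uJ(u_m,v_m)\to0$, then $\dist(u_m,\cK)\to0$.
\end{Lem}

\begin{proof}
Testing with $u_m$ shows that $\int|u_m|^p|v_m|^p$ is bounded. By H\"older's inequality, $\int|u_m|^{p-1}|v_m|^p\varphi\to0$. So a weak limit $u$ is a critical point of $I$ in $\cN_{4r}$. Thus $u\in\cK$ and $u\le C\varphi$. Now test with $u_m-u$. The coupling term is at least $-o(1)$, so the Brezis--Lieb lemma and \eqref{eq6.1} give strong convergence.
\end{proof}

\begin{Lem}\label{lem6.2}
Let $u_m\in\cN_{4r}$ and $0\le\lambda_m\to\lambda$. Suppose $J(u_m,v_m)$ and $W(v_m)$ are bounded and $(J+\lambda_mW)'(u_m,v_m)\to0$. Then a subsequence converges weakly to a solution $(u,v)$ of \eqref{eq2.1}. Moreover $u_m\to u$ in $H$, $W(v_m)\to W(v)$, and $J(u_m,v_m)\to J(u,v)+jE$ for an integer $j\ge0$.
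\end{Lem}

\begin{proof}
The coupling is homogeneous of degree $2^*$, so the sequence is bounded by the usual argument. Its weak limit solves \eqref{eq2.1}. By monotonicity,
\[
\int|u_m|^{p-2}u_m|v_m|^p(u_m-u)\ge\int u^{p-1}|v_m|^p(u_m-u)\to0,
\]
since $u^{p-1}(u_m-u)\to0$ in $L^2$ and $|v_m|^p$ is bounded in $L^2$. Hence $u_m\to u$ by \eqref{eq6.1}. It follows that the coupling energy converges, and that the absorption term of the second equation converges in $L^{2N/(N+2)}$. By the Brezis--Lieb lemma, $v_m-v$ is a weakly null Palais--Smale sequence for $I$. Apply (K2).
\end{proof}

\subsection{Critical levels and dead cores}

\begin{Lem}\label{lem6.3}
There are $\lambda_0,\eta,c_2>0$ with the following property. If $(u,v)$ solves \eqref{eq2.1} with $u\in\cN_{4r}$, $0\le\lambda\le\lambda_0$ and $W(v)\le3\eta$, then for some integer $j$
\[
c_2W(v)\le J(u,v)-ac_*-jE\le E/2 .
\]
\end{Lem}

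\begin{proof}
We have $-\Delta u\le u^q$, and $u^{q-1}$ is the sum of a bounded function and a function which is small in $L^{N/2}$. The Brezis--Kato argument gives $u\le C\varphi$. Next,
\[
\tfrac bau^{p-1}v^p\le v^q+Cv,\qquad bu^pv^{p-1}\le C(u+v),\qquad\lambda\varphi^pv^{p-1}\le v+\lambda^{\frac1{2-p}}\varphi .
\]
Adding the equations gives $(-\Delta+C)(u+v)\ge u^q-\lambda^{1/(2-p)}\varphi$. The Green function of $-\Delta+C$ is at least $c\varphi(x)\varphi(y)$, so $u+v\ge c\varphi$ for small $\lambda_0$. Hence $V=bu^p+\lambda\varphi^p$ satisfies \eqref{eq5.2} with a fixed $A$. Decrease $\lambda_0$ so that $\lambda_0\le c_1/2$. Proposition~\ref{prop5.1} gives
\begin{equation}\label{eq6.2}
\tfrac12c_1W(v)\le J(u,v)-aI(u)-jE\le C_1W(v).
\end{equation}

It remains to bound $I(u)$ from below. Put $w=u-\cR u$. Then $I'(u)-I'(\cR u)=\mathcal Lw$, where $\mathcal L=\int_0^1I''(\cR u+tw)\,dt$ is a Schr\"odinger operator with bounded potential, and $\mathcal L\ge\frac12$ on $Y^\perp$. Given a unit vector $e\in Y$, choose $\psi\in e+Y^\perp$ such that $\mathcal L\psi$ vanishes on $Y^\perp$. Then $\|\psi\|\le C$ and $\mathcal L\psi$ is a bounded combination of eigenfunctions, so $|\psi|\le C\varphi$. Since $w\in Y^\perp$,
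\[
|I'(\cR u)e|=|I'(\cR u)\psi|=|I'(u)\psi|=\frac ba\Big|\int u^{p-1}v^p\psi\Big|\le CW(v).
\]
Lemma~\ref{lem3.1} now yields $I(u)\ge I(\cR u)\ge c_*-CW(v)^{1+\theta}$. Combine this with \eqref{eq6.2} and take $\eta$ small.
\end{proof}

\begin{Lem}\label{lem6.4}
In the situation of Lemma~\ref{lem6.3}, if $v\ne0$ and $W(v)$ is small enough, then $u$ vanishes in a ball in which $v>0$.
\end{Lem}

\begin{proof}
Since $\|v\|^2\le\int v^{2^*}$, we have $|v|_{2^*}\ge c$. So $\max v\to\infty$ as $W(v)\to0$. A maximum point $x$ is a peak; put $\delta=\delta_x$. By \eqref{eq5.3} and $u\le C$,
\[
-\Delta u+c\delta^{-N/2}u^{p-1}\le0\quad\text{in }B(x,c\delta).
\]
For $y_0\in B(x,c\delta/2)$ and small $c'$, the function $(c'\delta^{-N/2}|y-y_0|^2)^{1/(2-p)}$ is a supersolution. On $\partial B(y_0,c\delta/2)$ it tends to infinity, because $N\ge5$. By comparison, $u(y_0)=0$.
\end{proof}

\section{The min--max argument}\label{sec7}

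\subsection{The linking set}

Fix a large $k$. Choose disjoint closed discs $D_1,\dots,D_k\subset S^n$ and diffeomorphisms $\psi_i$ from $D_i$ onto the closed unit ball of $\R^n$. Let $\zeta:S^n\to[0,1]$ be smooth, equal to $0$ on $\bigcup\{|\psi_i|\le\frac12\}$ and to $1$ outside $\bigcup\{|\psi_i|\le\frac34\}$. With a large integer $l=l(N)$, put
\[
\vartheta=\tfrac\pi2(\zeta\circ\Phi)^l,\qquad\chi_0=\sin\vartheta,\qquad\chi_i=1_{\Phi^{-1}(D_i)}\cos\vartheta,\qquad\Omega_0=\{\chi_0>0\}.
\]
These functions are smooth and $\sum_{i=0}^k\chi_i^2=1$. For $v\in H$ write $v_i=\chi_i|v|$, and define
\begin{gather*}
\Gamma_i(v)=\Big(\int v_i^{2^*}-NE,\ \int v_i^{2^*}\,\psi_i\circ\Phi\Big)\in\R^{n+1}\qquad(1\le i\le k),\\
\cA(v)=\int\varphi^p\min\{|v|,\varphi\}^p,\qquad\varrho(v)=\|v\|_{L^{2^*}(\Omega_0)} .
\end{gather*}

\begin{Lem}\label{lem7.1}
There are $\varrho_0,c_3>0$, depending only on $N$, with the following property. Suppose that all $\Gamma_i(v)$ vanish, $\varrho(v)\le\varrho_0$, and $\cA(v)$ is small in terms of $k$. Then
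\[
I(v)\ge kE-C_k\cA(v)^{2/p}.
\]
If moreover $\varrho(v)=\varrho_0$, then $I(v)\ge kE+c_3$.
\end{Lem}

\begin{proof}
We may assume $v\ge0$. We have
\[
\|v\|^2=\sum_{i\ge0}\|v_i\|^2-\int|\nabla\vartheta|^2v^2,\qquad
\int v^{2^*}-\sum_{i\ge1}\int v_i^{2^*}\le p\int\chi_0^2v^{2^*}\le p\varrho_0^{2^*-2}|v_0|_{2^*}^2 .
\]
Since $|\nabla\vartheta|^2\le C_k\chi_0^{2-2/l}$, the inequalities of H\"older and Young give
\[
\int|\nabla\vartheta|^2v^2\le C_k|v_0|_{2^*}^{2-2/l}|v|_s^{2/l}\le\tfrac14\|v_0\|^2+C_k|v|_s^2,\qquad s=N/l .
\]

For small $s$ we have $|v|_s\le C_k\cA(v)^{1/p}$. On $\{v\le\varphi\}$ this follows from H\"older's inequality applied to $(\varphi v)^s\varphi^{-s}$. On $\{v>\varphi\}$ it follows from $|v|_{2^*}\le C_k$ and the bound $|\{v>\varphi\}|\le C\cA(v)^{1/(2p+1)}$.

Put $e_i=\|v_i\|^2-S|v_i|_{2^*}^2\ge0$. Then $I(v_i)=E+e_i/2$ for $i\ge1$. For small $\varrho_0$ we obtain
\begin{equation}\label{eq7.1}
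I(v)\ge kE+\frac12\sum_{i\ge1}e_i+\frac14\|v_0\|^2-C_k\cA(v)^{2/p}.
\end{equation}

For the second claim, take a sequence with $\cA(v)\to0$ and $I(v)$ bounded above. Each $v_i$ is bounded and weakly null. By concentration-compactness \cite{Li}, $v_i^{2^*}dx\rightharpoonup\sum_hm_h[y_h]$ with $\sum m_h=NE$, and
\[
\liminf e_i\ge S\Big(\sum m_h^{1/p}-(NE)^{1/p}\Big)\ge c\,\epsilon_i^{1/p},\qquad\epsilon_i=NE-\max m_h .
\]
If $\epsilon_i<NE/4$, then $\Gamma_i=0$ places the largest atom in $\{|\psi_i\circ\Phi|\le\frac13\}$, which does not meet $\overline{\Omega_0}$. In all cases, therefore, $\limsup\int_{\Omega_0}v_i^{2^*}\le4\epsilon_i$. By Minkowski's inequality,
\[
\varrho(v)^2\le\sum_{i\ge0}\|v_i\|_{L^{2^*}(\Omega_0)}^2\le C\Big(\sum e_i+\|v_0\|^2\Big)+o(1),
\]
with $C=C(N)$. Now use \eqref{eq7.1}.
\end{proof}

For $s>0$ put
\[
\Gamma=(\Gamma_1,\dots,\Gamma_k,\cA-s),\qquad L_s=\{v:\Gamma(v)=0,\ \varrho(v)<\varrho_0\}.
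\]
Let $u\in\cN_{4r}$. At each point either $|u|\ge c\varphi$ or $|u-\cR u|\ge c\varphi$, by Lemma~\ref{lem3.1}(b). Since $\varphi^{2p}\le\varphi^2$, Poincar\'e's inequality gives
\[
\frac a4\|u-\cR u\|^2+\frac bp\int|u|^p|v|^p\ge c_4\cA(v).
\]
Put $\varepsilon'=c_4s/4$. Because $2/p>1$, Lemmas~\ref{lem3.1}(a) and \ref{lem7.1} give, for small $s$,
\begin{equation}\label{eq7.2}
J(u,v)\ge aI(\cR u)+kE+2\varepsilon'\qquad(u\in\cN_{4r},\ v\in L_s).
\end{equation}

Let $\mathcal P$ be the product of the $k$-th symmetric power of $[\frac12,2]\times M$ with the interval $\tau_0\le\tau\le\ell^N$. Let $\partial\mathcal P$ be the part where $\tau$ or some $t_i$ is at an endpoint. Then $(\mathcal P,\partial\mathcal P)$ has a fundamental class of dimension $k(n+1)+1$, and $f:\mathcal P\to H$ is continuous.

\begin{Lem}\label{lem7.2}
If $s$ is small, and then $\tau_0$ is small, $f^{-1}(L_s)$ is a compact subset of the manifold part of $\mathcal P\setminus\partial\mathcal P$. Near this set, $\Gamma\circ f$ has degree one modulo $2$.
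\end{Lem}

\begin{proof}
Fix a small $\tau_1$. Choose $s$ below the minimum of $\cA\circ f$ on $\{\tau\ge\tau_1\}$, and $\tau_0$ so that $\cA\circ f<s$ for $\tau=\tau_0$.

For $\tau\le\tau_1$ the density $f^{2^*}$ is concentrated near the $k$ points $\sigma(x_i)$. So the $k$ mass conditions force each disc to contain exactly one of the points $\Phi\sigma(x_i)$, and we label the points accordingly. On the resulting product of manifolds, $\Gamma_i\circ f$ is uniformly close to
\[
NE\big(m_i-1,\ m_i\,\psi_i\Phi\sigma(x_i)\big),\qquad m_i=\big(t_i\chi_i(\sigma(x_i))\big)^{2^*}.
\]
This map vanishes exactly when $t_i=1$ and $\psi_i\Phi\sigma(x_i)=0$. Near the common zeros, $\varrho(f)$ is small. By Lemma~\ref{lem3.2}, each factor has degree one modulo $2$. Finally, $\cA\circ f-s$ changes sign between $\tau_0$ and $\tau_1$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm2.1}}]
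Fix $r$ as in Section~\ref{sec6}, with $a|I-c_*|\le c_3/2$ on $\cN_{4r}$. Fix $\lambda_0$ and $\eta$ as in Lemma~\ref{lem6.3}. By Lemma~\ref{lem6.1}, after decreasing $\eta$ there is $\kappa>0$ such that
\begin{equation}\label{eq7.3}
\|\partial_uJ(u,v)\|\ge2\kappa\quad\text{if }2r\le\dist(u,\cK)\le3r\text{ and }W(v)\le3\eta .
\end{equation}
These constants do not depend on $k$. Take $k$ large, and then $s$ so small that $\varepsilon'<\varepsilon_k$. Put $E_k=ac_*+kE$ and
\[
\mathcal Y=\{(u,v):\dist(u,\cK)<4r,\ J<E_k+\varepsilon_k\},\qquad\mathcal Y^-=\mathcal Y\cap\{J<E_k+\varepsilon'\}.
\]

\emph{Step 1: a relative cycle.}
Take $z$ from Proposition~\ref{prop4.2} with $a\gamma=\varepsilon'/2$, and let $\mathfrak z=z\times f(\mathcal P)$. On this chain
\[
J(u,f)\le aI(u)+I(f)+C\int f^p .
\]
By \eqref{eq3.2}, $\mathfrak z$ lies in $\mathcal Y$, and $W<\eta$ on it. Its boundary lies in $\mathcal Y^-$. Indeed, on $\partial z$ and on the faces $t_i\in\{\frac12,2\}$ the energy drops by a constant independent of $k$. On the face $\tau=\ell^N$ we have $I(f)\le kE-\varepsilon_k$. On the face $\tau=\tau_0$, the integral $\int f^p$ is as small as we wish.

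\emph{Step 2: the cycle is nonzero in $H_*(\mathcal Y,\mathcal Y^-)$.}
By Lemma~\ref{lem7.1}, no point of $\mathcal Y$ has $\Gamma(v)=0$ and $\varrho(v)=\varrho_0$. So $\mathcal Q=\mathcal Y\cap\{v\in L_s\}$ is closed in $\mathcal Y$. By \eqref{eq7.2}, it is the zero set of $\Gamma$ in the open set
\[
\mathcal O=\{(u,v)\in\mathcal Y:\varrho(v)<\varrho_0,\ J(u,v)>aI(\cR u)+kE+\varepsilon'\}.
\]
Pull back the orientation class of $\R^{k(n+1)+1}$ at the origin by $\Gamma$. This gives a class in $H^*(\mathcal O,\mathcal O\setminus\mathcal Q)$. Excision and the cap product with this class define a map
\[
H_*(\mathcal Y,\mathcal Y^-)\to H_*(\mathcal O,\mathcal O\cap\mathcal Y^-).
\]
The map $(u,v)\mapsto\cR u$ sends the last pair to $(X_{c^*},X_{c_*})$. By Lemma~\ref{lem7.2}, the composition takes $[\mathfrak z]$ to $[\cR z]=\alpha\ne0$.

\emph{Step 3: the critical point.}
We claim that $J$ has a critical point with
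\begin{equation}\label{eq7.4}
u\in\cN_{3r},\qquad0<W(v)\le\varepsilon_k/c_2 .
\end{equation}
Suppose not, and consider the closed set
\[
\mathcal C=\{u\in\cN_{3r},\ W\le3\eta,\ E_k+\varepsilon'/2\le J\le E_k+\varepsilon_k\}.
\]
At a point of $\mathcal C$, call $\lambda$ \emph{admissible} if $\lambda=0$, or if $W\ge\eta$ and $0\le\lambda\le\lambda_0$. We show that
\begin{equation}\label{eq7.5}
\|(J+\lambda W)'\|\ge2\kappa_k>0\quad\text{on }\mathcal C,\text{ for all admissible }\lambda .
\end{equation}

Otherwise Lemma~\ref{lem6.2} gives a solution of \eqref{eq2.1} with $u\in\cN_{3r}$, with $\lambda=0$ or $W(v)\ge\eta$, and with
\[
J(u,v)-ac_*\in\Z E+[\varepsilon'/2,\varepsilon_k].
\]
Lemma~\ref{lem6.3} gives $W(v)\le\varepsilon_k/c_2<\eta$, so $\lambda=0$. If $v=0$, then $u\in\cK$ and $J(u,v)=ac_*$, which is excluded. Thus \eqref{eq7.4} holds, against our assumption. This proves \eqref{eq7.5}.

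At each point of $\mathcal C$ choose a unit vector as follows. If $\dist(u,\cK)\ge2r$, take the direction of $-\partial_uJ$, which does not change $W$. Otherwise, take the direction opposite to the shortest of the gradients of $J+\lambda W$ with $\lambda$ admissible. A partition of unity gives a locally Lipschitz field $\xi$ near $\mathcal C$ with $\|\xi\|\le1$ and, on $\mathcal C$,
\[
J'\xi\le-\min\{\kappa,\kappa_k\},\qquad(J+\lambda_0W)'\xi\le0\ \text{ if }W\ge\eta,\qquad J'\xi\le-\kappa\ \text{ if }\dist(u,\cK)\ge2r .
\]
Multiply $\xi$ by a cutoff of $J$ which equals $0$ below $E_k+\varepsilon'/2$ and $1$ above $E_k+\varepsilon'$. Apply the resulting flow to $\mathfrak z$.

Along a trajectory, $J$ decreases by at most $\varepsilon_k$. Hence
\[
W\le\eta+\varepsilon_k/\lambda_0<3\eta,\qquad\dist(u,\cK)\le2r+\varepsilon_k/\kappa<3r .
\]
So moving trajectories stay in $\mathcal C$, and after a fixed time the whole chain lies in $\mathcal Y^-$. This contradicts Step 2 and proves \eqref{eq7.4}.

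The remaining assertions follow from Proposition~\ref{prop4.2} and Lemmas~\ref{lem6.1} and~\ref{lem6.4}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm1.2}}]
Combine Proposition~\ref{prop4.1} with Theorem~\ref{thm2.1}. Infinitely many of the solutions are distinct, since $0<W(v_k)\to0$. They are not synchronized, since $u_k\ne0$ vanishes on a ball in which $v_k>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor1.3}}]
(i) Only exceptional domains remain, and for these $\Sigma$ is infinite. The assumption on $\beta$ means $b^2<a$. So $as^{2p}+t^{2p}-2bs^pt^p$ has a positive minimum on the arc $as^2+t^2=1$, $s,t\ge0$. This function decreases as one leaves either endpoint, so the minimum is interior. A multiple $(s,t)$ of the minimizer makes $(sw,tw)$ a critical point of $J$ for every $w\in\Sigma$.

(ii) After a dilation, $\Omega\supset\{R_N^{-1/2}<|x|<R_N^{1/2}\}$. Take $M=S^{N-1}$ and $\Phi(x)=x/|x|$. Following Coron \cite{Co}, multiply the bubbles $U_{1-t,tx}$, $x\in M$, $0\le t<1$, by a fixed cutoff supported in the annulus. For large $R_N$, the rays through these functions lie in $X_{2E}$. They do not depend on $x$ at $t=0$, and they are close to rays through truncated bubbles as $t\to1$. Hence $f_*[B_1]=0$ in $H_*(X_{2E},X_0)$.

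If there were no essential level, \eqref{eq4.1} would give $(P_1)$. The proof of Proposition~\ref{prop4.1} refutes $(P_1)$ in every domain, because $\Sigma_1=\emptyset$. So Theorem~\ref{thm2.1} applies.
\end{proof}

\appendix

\section{Basic estimates for the test functions}\label{secA}

\begin{proof}[Proof of Lemma~\ref{lem3.2}]
By the choice of $n$, the groups $H^i(\overline\Omega;\Z)$ with $i>n$ are finite of odd order. In particular, a nonzero class in $H^n(\overline\Omega;\Z_2)$ lifts to an integral class. If $n=1$, this class is induced by a map to $S^1$.

If $n\ge2$, it is induced by a map to the $2$-local sphere $S^n_{(2)}$, because the obstruction groups $H^{i+1}(\overline\Omega;\pi_i(S^n_{(2)}))$, $i\ge n$, vanish. The space $S^n_{(2)}$ is the telescope of a sequence of self-maps of $S^n$ of odd degree. By compactness the map lands in a finite stage, which retracts onto $S^n$.

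In both cases we get a smooth map $\Phi$ which is nonzero on $H_n(\,\cdot\,;\Z_2)$. By Thom's theorem \cite{Th}, a class not annihilated by $\Phi_*$ is represented by a smooth map of a closed manifold. One of its components has odd degree.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem3.3}]
Write $y_i=\sigma(x_i)$ and $U_i=U_{\delta,y_i}$. For large $k$, the balls $B(y_i,\ell)$ lie in $\Omega$. Since $-\Delta Z_i\le U_i^q$, Kato's inequality for a maximum gives
\[
\|f\|^2\le\sum_it_i^2\int_{A_i}U_i^qZ_i .
\]
Moreover $U_i^qZ_i\le Z_i^{2^*}+C\delta^\nu\ell^{2-N}U_i^q$ and $\int U_i^q=C\delta^\nu$. This proves \eqref{eq3.1}. Since $k\tau\le\varepsilon_k\to0$, it also proves the last assertion of the lemma.

Now let $j=k$ and $t_i\in[\frac12,2]$. Let $R_1\ll R_0$ be large constants depending on $N$.

Suppose two points $y_i,y_h$ are within distance $R_0\delta$. Then $Z_i,Z_h\ge c\delta^{-\nu}$ in $B(y_i,\delta)$. As $A_i$ and $A_h$ are disjoint, \eqref{eq3.1} gives $I(f)\le kE-c+Ck\tau\le kE-k\tau$.

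Otherwise $A_i\supset B(y_i,R_1\delta)$ for all $i$. Outside this ball, the energy density of $t_iZ_i$ is at least $\frac1{16}|\nabla Z_i|^2$. Let $s_i$ be the distance from $y_i$ to its nearest neighbour $y_h$. If $s_i\le\ell/2$, then $t_hZ_h>t_iZ_i$ in $B(y_h,cs_i)$. So this ball misses $A_i$, and the integral of $|\nabla Z_i|^2$ over it is at least $c(\delta/s_i)^{N-2}$. Since $I(t_iZ_i)\le E+C\tau$,
\[
I(f)\le k(E+C\tau)-c\sum_{s_i\le\ell/2}(\delta/s_i)^{N-2}.
\]
The set $\sigma(M)$ is covered by at most $k/2$ balls of radius $Ck^{-1/n}$. So at least $k/2$ indices have $s_i\le Ck^{-1/n}=C\ell/L$. The sum is therefore at least $cL^{N-2}k\tau$, and a large fixed $L$ gives the first bound in \eqref{eq3.2}.

Finally,
\[
\int f^p\le2^pk\int_{B_\ell}U_{\delta,0}^p\le Ck\delta^{N/2}\log\frac\ell\delta\le Ck\ell^{N/2}\tau^{p/2}|\log\tau| .
\]
For $\tau\le\ell^N$ this is $O(k\ell^{N(1+p)/2}|\log\ell|)$, which is $o(\varepsilon_k)$ because $p>1$.
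\end{proof}

\end{document}
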